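\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title[Great circles and a transportation inequality]{Averaging over great circles and the logarithmic transportation inequality on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 52A40, 90C08}
\keywords{convex bodies, optimal transportation, entropy, radii of curvature, log-Minkowski problem}

\begin{document}

\begin{abstract}
We give a short proof of Kolesnikov's inequality $\frac1n Ent(\nu)\ge K(\sigma,\nu)$ for symmetric measures on $S^{n-1}$ and the cost $\log\frac1{\langle x,y\rangle}$, together with his determinant and trace inequalities and all the equality cases. The earlier proofs depend on the Blaschke--Santal\'o inequality. We replace it by Jensen's inequality and one observation: the support function of a smooth symmetric body is an average of radii of curvature along any half of a great circle. The argument is the same in every dimension and needs no regularity assumptions.
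\end{abstract}
\maketitle

\section{Introduction}

Let us first recall the Euclidean model. Talagrand's inequality \cite{Tal} compares entropy and quadratic transportation cost for the Gaussian measure $\gamma$:
$$
Ent_\gamma(\nu)\ge \frac12 W_2^2(\gamma,\nu).
$$
Its transportation proof \cite{CE} has two steps. The change of variables formula expresses the difference of the two sides through the Hessian of the potential, and the sign of this expression comes from the concavity of the logarithm. The aim of this paper is to give a proof of the same kind on the sphere.

Let $n\ge2$ and let $\sigma$ be the uniform probability measure on $S^{n-1}$. We set $Ent(\nu)=\int\rho\log\rho\,d\sigma$ for a probability measure $\nu=\rho\cdot\sigma$, and $Ent(\nu)=+\infty$ if there is no density. Following V.~Oliker \cite{Oliker}, consider the cost $c(x,y)=-\log\langle x,y\rangle$, understood as $+\infty$ when $\langle x,y\rangle\le0$, and the functional
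$$
K(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}\int c\,d\pi ,
$$
where $\Pi(\mu,\nu)$ is the set of couplings. For a support function $h$ we write $D^2h=h\cdot{\rm Id}+\nabla^2_{S^{n-1}}h$. The eigenvalues of this operator are the principal radii of curvature. If $h$ is not smooth, $D^2h$ is defined almost everywhere (see Section~2).

The following result is due to A.~Kolesnikov \cite[Theorems 1.2 and 7.3]{Kol}, who states the second part for $h\in C^2(S^{n-1})$.

\begin{theorem}\label{main}
{\rm (i)} If $\nu$ is a probability measure on $S^{n-1}$ invariant under $x\mapsto-x$, then
\begin{equation}\label{tal}
\frac1n Ent(\nu)\ge K(\sigma,\nu),
\end{equation}
with equality if and only if $\nu=\sigma$.

{\rm (ii)} If $h$ is the support function of an origin-symmetric convex body, then
\begin{equation}\label{det}
\int_{S^{n-1}}\log\det\Bigl(\frac{D^2h}{h}\Bigr)d\sigma\le0,
\end{equation}
\begin{equation}\label{trace}
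\frac1{n-1}\int_{S^{n-1}}{\rm Tr}(D^2h)^{-1}d\sigma\ge\int_{S^{n-1}}\frac{d\sigma}{h}.
\end{equation}
In each of them equality holds if and only if $h$ is constant.
\end{theorem}

In \cite{Kol} inequality (\ref{trace}) is deduced from the Blaschke--Santal\'o inequality. This takes several applications of H\"older's inequality for $n>2$, and Gage's inequality \cite{Gage} with the isoperimetric inequality for $n=2$. An interpolation then gives (\ref{det}), and a change of variables with an approximation gives (\ref{tal}).

The shortest earlier proof of (\ref{tal}) known to us is that of M.~Fradelizi, N.~Gozlan, S.~Sadovsky and S.~Zugmeyer \cite[Theorem 3.7]{FGSZ}; see also \cite{KLR}. In the spirit of M.~Fathi \cite{Fathi}, they apply Kantorovich duality to the Blaschke--Santal\'o inequality. They obtain the stronger bound $nK(\mu,\nu)\le Ent(\mu)+Ent(\nu)$ for two symmetric measures, which we do not reprove. That bound is a dual form of the Blaschke--Santal\'o inequality, so the geometric work is done in the proof of the latter, for instance by Steiner symmetrization and the Brunn--Minkowski inequality \cite{MP}. Inequality (\ref{tal}) is also dual to a special case of the log-Minkowski inequality, whose general symmetric form follows from the result announced in \cite{OAI}.

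We show that no volume inequality is needed. Suppose that $h$ is smooth and even, and restrict it to a great circle: $g(t)=h(x\cos t+v\sin t)$, where $x\perp v$ are unit vectors. Two integrations by parts give
\begin{equation}\label{idea}
h(x)=\frac{g(0)+g(\pi)}2=\int_0^\pi (g+g'')(t)\,\frac{\sin t}2\,dt .
\end{equation}
Here $\frac12\sin t\,dt$ is a probability measure, and $g+g''$ is the quadratic form $D^2h$ evaluated on the velocity of the circle. Applying Jensen's inequality and averaging over $(x,v)$, we arrive at the following statement.

\begin{theorem}\label{comp}
Let $h$ be the support function of an origin-symmetric convex body and let $\varphi\colon(0,\infty)\to\mathbb R$ be convex and non-increasing, with $\varphi(0):=\varphi(0+)\le+\infty$. Then
\begin{equation}\label{phi}
\int_{S^{n-1}}\varphi(h)\,d\sigma\le\frac1{n-1}\int_{S^{n-1}}{\rm Tr}\,\varphi(D^2h)\,d\sigma .
\end{equation}
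For strictly convex $\varphi$ equality holds if and only if $h$ is constant.
\end{theorem}

Inequalities (\ref{det}) and (\ref{trace}) are the cases $\varphi(s)=-\log s$ and $\varphi(s)=1/s$, and (\ref{tal}) follows from (\ref{det}) by a change of variables.

Formula (\ref{idea}) itself is classical: it is Cauchy's formula for the width of a plane convex set (see \cite{Schneider}). For smooth bodies in the plane, (\ref{phi}) can also be obtained by combining the Green--Osher inequality \cite{GO} with Bonnesen's inequality. Averaging over a rotation of the pair $(x,v)$ is familiar from the Maurey--Pisier proof of Gaussian concentration \cite{Pisier}. We have not found (\ref{phi}) for $n>2$, or this use of (\ref{idea}), in the literature.

Section~2 states the two facts from real analysis that we use. Theorem~\ref{comp} is proved in Section~3. Section~4 contains the existence of the transportation mapping and the change of variables; both are known, and short proofs are included. The proof of Theorem~\ref{main} is completed in Section~5.

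\section{Preliminaries: derivatives of support functions}

{\bf Notations.} A \emph{body} is a compact convex set $\Omega=-\Omega\subset\mathbb R^n$ with non-empty interior. Its support function $h$ and radial function $r$ are positive, even and continuous on $S^{n-1}$, and
$$
h(x)=\max_{z\in\Omega}\langle x,z\rangle=\max_{y\in S^{n-1}}r(y)\langle x,y\rangle .
$$
For every $x\in S^{n-1}$ we choose a \emph{support point} $p(x)\in\Omega$, that is, a point with $\langle p(x),x\rangle=h(x)$. The unit ball is denoted by $B$ and volume by $|\cdot|$.

\medskip
{\bf Aleksandrov's differentiability theorem} \cite[Theorem 14.25]{Villani}. {\it A convex function $H\colon\mathbb R^n\to\mathbb R$ is differentiable at almost every $x$, and at almost every $x$ its subdifferential satisfies $\partial H(x+w)=\nabla H(x)+Aw+o(|w|)$ for a symmetric matrix $A\ge0$.}

\medskip
Take for $H$ the $1$-homogeneous extension of $h$. Then $\partial H(x)$ is the set of support points. By homogeneity the points $x$ with the above property form a cone, and $Ax=0$. Hence there is a Borel set $E=-E\subset S^{n-1}$ with $\sigma(E)=1$ such that at every $x\in E$ the support point is unique, $p$ is differentiable, and its differential is a symmetric non-negative operator
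$$
D^2h(x)\colon x^\perp\to x^\perp .
$$
For $h\in C^2$ this is the operator from the Introduction. Outside $E$ we put $D^2h=0$.

\medskip
{\bf Area inequality} \cite[3.1.8 and 3.2.5]{Federer}. {\it If $T\colon S^{n-1}\to S^{n-1}$ is differentiable at every point of a compact set $C$, and $\rho\ge0$ is a Borel function, then}
\begin{equation}\label{area}
\int_{T(C)}\rho\,d\sigma\le\int_C\rho(T)\,|\det DT|\,d\sigma .
\end{equation}

\section{Averaging over great circles}

For an orthonormal pair $(x,v)$ set
$$
x_t=x\cos t+v\sin t,\qquad v_t=-x\sin t+v\cos t,\qquad R(x,v)=\langle D^2h(x)v,v\rangle .
$$
Without smoothness, identity (\ref{idea}) turns into an inequality in the direction that we need.

\begin{lemma}\label{circle}
For every body and every orthonormal pair $(x,v)$,
\begin{equation}\label{half}
\int_0^\pi R(x_t,v_t)\,\frac{\sin t}2\,dt\le h(x).
\end{equation}
\end{lemma}

\begin{proof}
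Let $m(t)=\langle p(x_t),x\rangle$. Since $\Omega=-\Omega$, we have $|m|\le h(x)$. The function $m$ is non-increasing on $(0,\pi)$. Indeed, for $0<s<t<\pi$ the vector $p(x_s)-p(x_t)$ has non-negative scalar product with both $x_s$ and $-x_t$, and
$$
x\sin(t-s)=x_s\sin t-x_t\sin s .
$$
Therefore $\int_0^\pi(-m')\,dt\le2h(x)$. If $x_t\in E$, we use $x=x_t\cos t-v_t\sin t$ and $D^2h(x_t)v_t\perp x_t$ to get
$$
-m'(t)=-\langle D^2h(x_t)v_t,x\rangle=R(x_t,v_t)\sin t .
$$
For the remaining $t$ the integrand in (\ref{half}) vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Let $\omega$ be the law of the first two columns $(x,v)$ of a Haar distributed orthogonal matrix. Then $x$ has law $\sigma$, and given $x$ the vector $v$ is uniform on the unit sphere of $x^\perp$. For each $t$ the rotation $(x,v)\mapsto(x_t,v_t)$ preserves $\omega$. In particular, (\ref{half}) gives $R\in L^1(\omega)$. As $\varphi$ has an affine minorant, all the integrals below are defined in $(-\infty,+\infty]$.

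By Lemma~\ref{circle}, the monotonicity of $\varphi$ and Jensen's inequality,
\begin{equation}\label{jensen}
\varphi(h(x))\le\int_0^\pi\varphi\bigl(R(x_t,v_t)\bigr)\frac{\sin t}2\,dt .
\end{equation}
Integrating against $\omega$ and using its invariance, we get
$$
\int\varphi(h)\,d\sigma\le\int\varphi(R)\,d\omega .
$$
Let $\lambda_i$ be the eigenvalues of $D^2h(x)$ and $e_i$ the corresponding orthonormal eigenvectors. By convexity,
$$
\varphi(R(x,v))=\varphi\Bigl(\sum_{i=1}^{n-1}\lambda_i\langle v,e_i\rangle^2\Bigr)\le\sum_{i=1}^{n-1}\varphi(\lambda_i)\langle v,e_i\rangle^2 .
$$
The mean of $\langle v,e_i\rangle^2$ over $v$ is $\frac1{n-1}$, and (\ref{phi}) follows.

Constant functions clearly give equality. Conversely, let $\varphi$ be strictly convex, hence strictly decreasing, and let equality hold in (\ref{phi}). Then (\ref{jensen}) is an equality $\omega$-a.e., so $R(x_t,v_t)=h(x)$ for almost all $(x,v,t)$ with $0<t<\pi$. By invariance, $R(x,v)=h(x_{-t})$ for almost all such triples. The left-hand side does not depend on $t$. Thus the continuous function $h$ is constant on almost every half of a great circle, and so it is constant.
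\end{proof}

\section{The transportation mapping and the change of variables}

With a body $\Omega$ we associate the mapping
$$
T(x)=\frac{p(x)}{|p(x)|}.
$$
It is odd on $E$, and $\langle x,T\rangle=h/|p|\ge\min h/\max h>0$. For $x\in E$ the point $T(x)$ is the only maximizer of $y\mapsto r(y)\langle x,y\rangle$.

The next statement is a special case of Aleksandrov's theorem on integral curvature \cite{Aleks}. We follow the variational approach of \cite{Oliker}, \cite{HLYZ}; the computation of the first variation goes back to W.~Gangbo \cite{Gangbo}.

\begin{proposition}\label{exist}
For every symmetric probability measure $\nu=\rho\cdot\sigma$ there is a body whose mapping $T$ pushes $\sigma$ forward to $\nu$.
\end{proposition}

\begin{proof}
We minimize the dilation invariant functional
$$
\Psi(\Omega)=\int\log h\,d\sigma-\int\log r\,d\nu .
$$
Take a minimizing sequence $\Omega_k$ with $\max r_k=1$. Each $\Omega_k$ contains a diameter of $B$, so $\int\log h_k\,d\sigma\ge\int\log|x_1|\,d\sigma>-\infty$, while $-\log r_k\ge0$. By compactness we may assume that $\Omega_k$ converges in the Hausdorff metric to a symmetric convex set $\Omega$. If $\Omega\subset u^\perp$ for a unit vector $u$, then $r_k(y)\le h_k(u)/|\langle u,y\rangle|\to0$ for $\nu$-a.e.\ $y$. Fatou's lemma would then give $\Psi(\Omega_k)\to+\infty$, which is impossible. So $\Omega$ is a body, $\log h_k$ and $\log r_k$ converge uniformly, and $\Omega$ minimizes $\Psi$.

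Given an even continuous $f$ and $s>0$, let $\Omega_s$ be the convex hull of the points $e^{sf(y)}r(y)y$, $y\in S^{n-1}$. Then
$$
r_s\ge e^{sf}r,\qquad h_s(x)=\max_y e^{sf(y)}r(y)\langle x,y\rangle .
$$
If the maximum is attained at $y_s$, then
$$
f(T(x))\le\frac1s\log\frac{h_s(x)}{h(x)}\le f(y_s).
$$
For $x\in E$ we have $y_s\to T(x)$ as $s\to0$, by uniqueness of the maximizer. Hence $\Psi(\Omega_s)\ge\Psi(\Omega)$ and bounded convergence yield
$$
\int f\,d\nu\le\lim_{s\to0}\int\frac1s\log\frac{h_s}h\,d\sigma=\int f(T)\,d\sigma .
$$
The same holds for $-f$. Thus the symmetric measures $\nu$ and $\sigma\circ T^{-1}$ agree on even functions, and they coincide.
\end{proof}

For smooth $h$ the following lemma holds with equality and is the change of variables formula of \cite[Section 3]{Kol}. Working with the pointwise Hessian, as in \cite{McCann}, \cite{CE}, makes regularity theory unnecessary.

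\begin{lemma}\label{change}
If the mapping $T$ of a body pushes $\sigma$ forward to $\nu=\rho\cdot\sigma$, then $\sigma$-a.e.
\begin{equation}\label{MA}
\rho(T)\,\langle x,T\rangle^n\det\Bigl(\frac{D^2h}h\Bigr)\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
On $E$ we have $DT=|p|^{-1}P\,D^2h$, where $P\colon x^\perp\to T(x)^\perp$ is the orthogonal projection. Since $|\det P|=\langle x,T\rangle$ and $|p|^{-1}=\langle x,T\rangle/h$,
$$
|\det DT|=\langle x,T\rangle^n\det\Bigl(\frac{D^2h}h\Bigr).
$$
For every compact $C\subset E$ the set $T(C)$ is compact, and (\ref{area}) gives
$$
\sigma(C)\le\sigma\bigl(T^{-1}(T(C))\bigr)=\nu(T(C))\le\int_C\rho(T)\,|\det DT|\,d\sigma .
$$
By inner regularity of $\sigma$, the last integrand is at least $1$ almost everywhere.
\end{proof}

\section{Transportation inequality and uniqueness for the log-Minkowski problem}

\begin{proof}[Proof of Theorem \ref{main}]
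Part (ii) is Theorem~\ref{comp} for $\varphi(s)=-\log s$ and $\varphi(s)=1/s$.

To prove (\ref{tal}) we may assume that $\nu=\rho\cdot\sigma$ has finite entropy. Take $T$ from Proposition~\ref{exist}; the function $c(x,T(x))$ is bounded. We integrate the logarithm of (\ref{MA}) and apply (\ref{det}):
\begin{align*}
Ent(\nu)=\int\log\rho(T)\,d\sigma
&\ge n\int c(x,T(x))\,d\sigma-\int\log\det\Bigl(\frac{D^2h}h\Bigr)d\sigma\\
&\ge nK(\sigma,\nu).
\end{align*}

If equality holds here, it holds in (\ref{det}). Then $h$ is constant, $T$ is the identity and $\nu=\sigma$. If $Ent(\nu)=+\infty$, the inequality is strict, because for symmetric $\nu$ the measure $2\cdot\mathbf 1_{\{\langle x,y\rangle>0\}}\,\sigma(dx)\nu(dy)$ is a coupling with finite cost $-\int\log|x_1|\,d\sigma$. Finally, both sides of (\ref{tal}) vanish for $\nu=\sigma$.
\end{proof}

We conclude with two known geometric consequences. The first is the log-Minkowski inequality for the ball, usually derived from the Blaschke--Santal\'o inequality (see \cite{GN}). The second is W.~Firey's uniqueness theorem \cite{Firey}, which we deduce from the equality case of (\ref{trace}) as in \cite{Kol}.

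\begin{corollary}
Every body $\Omega$ satisfies
$$
\int_{S^{n-1}}\log h\,d\sigma\ge\frac1n\log\frac{|\Omega|}{|B|}.
$$
If $h\in C^2(S^{n-1})$ and $h\det D^2h$ is a positive constant, then $\Omega$ is a ball.
\end{corollary}

\begin{proof}
Let $\nu=\frac{|B|}{|\Omega|}r^n\cdot\sigma$. Since $c(x,y)\ge\log r(y)-\log h(x)$, inequality (\ref{tal}) gives
$$
\int\log r\,d\nu-\int\log h\,d\sigma\le\frac1nEnt(\nu)=\int\log r\,d\nu-\frac1n\log\frac{|\Omega|}{|B|}.
$$
For the second claim we use Minkowski's integral formula \cite[Section 5.3]{Schneider}, valid for $h\in C^2$ with $D^2h>0$:
$$
\int h\det D^2h\cdot{\rm Tr}(D^2h)^{-1}d\sigma=(n-1)\int\det D^2h\,d\sigma .
$$
Dividing by the constant $h\det D^2h$, we obtain equality in (\ref{trace}). Hence $h$ is constant.
\end{proof}

\end{document}
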